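# The Reliability of Variable-Length Feedback Codes over Channels with Hidden States

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the reliability function of variable-length feedback codes for a large class of finite-state channels whose state is hidden from the receiver. The class contains all connected unifilar channels, all channels with positive transition probabilities, and Markov fading channels with intersymbol interference. First, we show that the two ends can resynchronize with certainty after a decoding error. Second, we pose the confirmation of a message as a control problem on a pair of filters and prove that its average cost optimality equation has a bounded solution. Third, we prove that Burnashev's formula $E(R)=D(1-R/C)$ holds, with $D$ given by that equation, and we find the least expected length up to a doubly logarithmic remainder. A finite graph decides whether zero error is possible instead. Fourth, we exhibit an indecomposable two-state channel, outside the class, for which Burnashev's formula is false.

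Keywords: Burnashev exponent, Feedback, Variable-length codes, Finite-state channels, Hidden Markov models, Dynamic programming, Synchronization

# 1 Introduction

This paper extends Burnashev's theorem to channels whose state the receiver cannot see. Burnashev [5] considered a discrete memoryless channel with noiseless feedback and a random decoding time. He proved that the best error exponent at rate $R$ is

$$E(R)=D\left(1-\frac RC\right). \tag{1}$$

Here $C$ is the capacity and $D$ is the largest divergence between two rows of the channel matrix. Yamamoto and Itoh [15] attained (1) by alternating a data phase with a confirmation phase. Berlin, Nakiboğlu, Rimoldi and Telatar [4] gave a converse with the same two phases. For refinements in the memoryless case see [13], [16].

Less is known when the channel has memory. Como, Yüksel and Tatikonda [6] proved (1) for ergodic Markov channels whose state is observed at both ends. Anastasopoulos and Wu [2], [3] studied unifilar channels, where only the encoder can compute the state. They posed the confirmation test as a Markov decision problem and derived an upper bound of the form (1). They also analyzed a scheme with common randomness and gave numerical evidence that their bounds meet. Heidari, Anastasopoulos and Pradhan [8] gave multi-letter upper bounds for more general channels. To our knowledge the reliability function has not been found for all connected unifilar channels. Nor has it been found when a Markov state is hidden from both ends, even for the Gilbert–Elliott channel.

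Our method comes from the work of Tatikonda and Mitter [14] on feedback capacity. They replace codewords by code-functions, and they replace the hidden state by a filter that does not depend on the coding policy. They then describe an information rate by an average cost optimality equation (ACOE). We apply this program to a divergence rate. Two hypotheses are now in play, so the state of the control problem is a pair of filters driven by the same outputs.

The paper contains the following results.

(1) For the *regular* channels of definition 3.2, the two ends can resynchronize with certainty in bounded expected time (lemma 4.2).

(2) A regular channel is either *singular* or *nonsingular*, as decided by a finite graph. In the nonsingular case the ACOE for the pair of filters has a bounded solution, with a unique average reward $D$ (theorem 5.1).

(3) In the nonsingular case the least expected length for $M$ messages and error probability $\epsilon\le1/\log M$ is
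$$\frac{\log M}{C}+\frac{\log(1/\epsilon)}{D}+O\left(\log\log\frac M\epsilon\right),$$
so (1) holds. In the singular case every rate below $C$ is achievable with zero error (theorem 6.1).

(4) Formula (1) fails for a connected, indecomposable channel with two states. Hence the mixing condition in definition 3.2 cannot be dropped (theorem 8.1).

# 2 Memory and Confirmation

Three features of the problem shape the proof.

*Revealing the state changes the answer.* A receiver that sees the state can discard the outputs produced in a bad state. A receiver that does not see it must allow for a long bad spell that imitates a confirmation. Section 7.2 shows that this can reduce $D$ by an arbitrarily large factor.

*After an error the receiver has lost track of the state.* In an ISI channel, for example, a wrong message implies a wrong state. The alternative in the confirmation test is then composite. A reset that merely succeeds with high probability is of little use, because its failure probability may exceed $\epsilon$. Section 4 gives a reset that never fails.

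*Ergodicity is not enough.* A state whose conditional probability is exponentially small has no effect on capacity, but it may dominate the error probability. The encoder may then be able to gain reliability while it is still sending data. This is what happens in section 8.

# 3 Channels with Hidden States

Let $\mathcal A,\mathcal B,\mathcal S$ be finite sets of inputs, outputs and states. A *channel* is a kernel $p(b,s'\mid s,a)$ together with a law $\pi_1$ for $S_1$. At time $t$ the encoder chooses $A_t$, and $(B_t,S_{t+1})$ is drawn from $p(\cdot,\cdot\mid S_t,A_t)$. Both ends see $B_t$. Neither is shown the state.

A *code-function* is a sequence $f=(f_t)$ of maps $f_t:\mathcal B^{t-1}\to\mathcal A$. Let $P^f_\pi$ be the law of the outputs when $S_1\sim\pi$ and $A_t=f_t(B^{t-1})$. It is linear in $\pi$. Stopping times refer to the outputs unless stated otherwise.

Logarithms are natural and $\mathrm{KL}$ denotes divergence. The letter $K$ denotes a finite constant that may change from line to line. Both $K$ and the constants in $O(\cdot)$ depend only on the channel.

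**Definition 3.1** *An $(M,\epsilon)$ code consists of $M$ code-functions, a stopping time $\tau$ of finite mean, and a decision $\hat W$ based on $B^\tau$, such that $\Pr(\hat W\ne W)\le\epsilon$ for a uniform message $W$. Let $T(M,\epsilon)$ be the infimum of $\mathbb E\tau$ over such codes. The reliability function $E(R)$ is the supremum of $\liminf_j \log(1/\epsilon_j)/\mathbb E\tau_j$ over sequences of codes with $\mathbb E\tau_j\to\infty$ and $\liminf_j\log M_j/\mathbb E\tau_j\ge R$.*

## 3.1 The Filter

For a law $\pi$ on $\mathcal S$ define

$$r(b\mid\pi,a)=\sum_{s,s'}\pi(s)p(b,s'\mid s,a),\qquad \Phi(\pi,a,b)(s')=\frac{\sum_s\pi(s)p(b,s'\mid s,a)}{r(b\mid\pi,a)}.$$

When $r(b\mid\pi,a)>0$ we call $\Phi(\pi,a,b)$ an *update* of $\pi$. The filter is given by $\Pi_1=\pi_1$ and $\Pi_{t+1}=\Phi(\Pi_t,A_t,B_t)$.

Suppose the code-function is chosen independently of $S_1$. By Bayes' rule, the conditional law of $S_{t+1}$ given the code-function and $B^t$ is $\Pi_{t+1}$ [14, lemma 6.2]. In particular the code-function and $S_{t+1}$ are independent given $(A^t,B^t)$.

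## 3.2 Regular Channels

We consider channels in which the encoder can track one part of the state while the other part mixes.

**Definition 3.2** *A channel is regular if $\mathcal S$ has a partition $\mathcal U$ into cells with the following properties.*

(R1) *Tracking: there is a map $\phi$ such that $s\in u$ and $p(b,s'\mid s,a)>0$ imply that $s'$ lies in the cell $\phi(u,a,b)$.*

(R2) *Mixing: there is an $L\ge1$ such that any $L$ successive updates of a point mass give a law that is positive on its whole cell.*

(R3) *Connectedness: every state can be reached from every state with positive probability under suitable inputs.*

(R4) *The support of $\pi_1$ is a cell $u_1$.*

Three families of examples are as follows.

(a) A *unifilar* channel has $S_{t+1}=\phi(S_t,A_t,B_t)$ and a known initial state. If it is connected then it is regular, with single states as cells. This includes channels whose state is part of the output.

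(b) Suppose $p(b,s'\mid s,a)=p(b\mid s,a)\,p(s'\mid s,a,b)$, where the second factor and $\pi_1$ are positive. The channel is regular with one cell and $L=1$. This includes the Gilbert–Elliott channel, and an open dense subset of all channels on given alphabets.

(c) Let the state consist of the last $m$ inputs and an autonomous, irreducible, aperiodic fading chain. Suppose the output probabilities and the initial fading law are positive and the initial inputs are known. The channel is regular, with cells indexed by the last $m$ inputs.

From here through section 7 the channel is regular. A *belief* is a law supported within one cell. The output $b$ is *allowed* at $(u,a)$ if it has positive probability under input $a$ from some state of $u$. A word $(a^t,b^t)$ is *allowed from $u$* if each of its steps is allowed as the cell moves according to $\phi$.

Let $\mathcal P$ consist of all beliefs obtained from some belief by at least $L$ updates, together with $\pi_1$ and all its successive updates. Let $\mathcal P_u$ be the members of $\mathcal P$ on the cell $u$.

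**Lemma 3.1** *The set $\mathcal P$ is closed under updates and each $\mathcal P_u$ is nonempty. There are $\kappa,\alpha\in(0,1/2]$ such that every $\pi\in\mathcal P_u$ satisfies:*

(1) *$\pi(s)\ge\kappa$ for all $s\in u$.*

(2) *$r(b\mid\pi,a)\ge\alpha$ if $b$ is allowed at $(u,a)$, and $r(b\mid\pi,a)=0$ otherwise.*

(3) *For each belief $\rho$ on $u$ there is a belief $\nu$ on $u$ with*
$$\pi=\kappa\rho+(1-\kappa)\nu,\qquad\text{and hence}\qquad P^f_\pi\ge\kappa P^f_\rho\ \text{ for all } f. \tag{2}$$

**Proof:** Closure is clear. Applying $L$ updates to a belief gives a convex combination of the results of applying them to point masses. There are finitely many such results, and by (R2) each is positive on its cell. This proves (1) for beliefs obtained by at least $L$ updates. By (R3) every cell carries such a belief.

The support of an update of $\pi$ depends only on the support of $\pi$. Hence any update of a belief that fills its cell again fills its cell. By (R4) the finitely many remaining members of $\mathcal P$ fill their cells, and we decrease $\kappa$ to cover them.

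For (2), take $\alpha$ to be $\kappa$ times the least positive entry of $p$. Part (3) follows from $\pi\ge\kappa\rho$. $\square$

Put $\lambda=\log(1/\alpha)$ and $k=|\mathcal U|^2$.

# 4 Synchronization

The encoder always knows the current cell. The receiver may not, since the cell depends on the inputs. In this section we compare two input sequences along the same outputs, and then show how the receiver can recover the cell.

## 4.1 The Pair Graph

The *pair graph* has vertex set $\mathcal U\times\mathcal U$. It has an edge from $(u,u')$ to $(\phi(u,a,b),\phi(u',a',b))$ whenever $b$ is allowed at both $(u,a)$ and $(u',a')$. By (R3) the diagonal pairs are all reachable from one another. Let $\Omega$ be the set of pairs reachable from the diagonal. It is symmetric.

**Definition 4.1** *A pair $(u,u')$ is separating if, for some $a,a',b$, the output $b$ is allowed at $(u,a)$ but not at $(u',a')$. The channel is singular if $\Omega$ contains a separating pair, and nonsingular otherwise.*

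Thus, in a nonsingular channel, $(u,a)$ and $(u',a')$ have the same allowed outputs whenever $(u,u')\in\Omega$.

**Lemma 4.1** (1) *If the channel is singular, then a separating pair is reachable from every pair.* (2) *If the channel is nonsingular, then $\Omega$ is strongly connected.*

**Proof:** (1) Write $u\prec u'$ if no separating pair is reachable from $(u,u')$. Equivalently, whenever $(a^t,b^t)$ is allowed from $u$, every word $(a'^t,b^t)$ is allowed from $u'$. The second description shows that $\prec$ is transitive.

Suppose $u_0\prec u_0'$. For any cell $u$, take an allowed word leading from $u_0$ to $u$. The same word is allowed from $u_0'$ and leads to a cell $u'$ with $u\prec u'$. So every cell has a successor under $\prec$. Finiteness and transitivity give a cell $v$ with $v\prec v$. All of $\Omega$ is reachable from $(v,v)$, so the channel is nonsingular.

(2) Start a random walk on $\Omega$ at a diagonal pair $(v,v)$. At each step choose $a$ and $a'$ independently and uniformly, and choose $b$ uniformly from the common set of allowed outputs. Every edge within $\Omega$ has positive probability.

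Any two cells reached from $v$ along the same outputs $b^t$ form a pair in $\Omega$. So the set of allowed next outputs depends only on $b^t$, and the output process is independent of the two input processes. Given $b^t$, the two coordinates of the walk are therefore independent and identically distributed. They agree with probability at least $1/|\mathcal U|$.

This holds at every time, so some diagonal pair is recurrent. All of $\Omega$ is reachable from that pair. Hence $\Omega$ is a single recurrent class. $\square$

Part (2) is close in spirit to results on transition classes in symbolic dynamics [1].

## 4.2 The Synchronization Procedure

**Lemma 4.2** *Fix a cell $v$. There is a procedure, which may be started after any transmission, that ends at a stopping time at which the cell is $v$ with probability one. Given the code-function used so far and the past outputs, its expected duration is at most $K$.*

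**Proof:** Both ends keep a list of candidate cells. Initially it holds all cells reached from $u_1$ by allowed words with the observed outputs.

At each step a public rule assigns an input to each candidate. The encoder sends the input assigned to its true cell. After the output $b$, candidates at which $b$ was not allowed are deleted. The others move according to $\phi$, and equal candidates are merged. The true cell always stays on the list, and any two candidates form a pair in $\Omega$.

Suppose there are at least two candidates. Label them, and let the labels move with the candidates. Cycle through the ordered pairs of distinct labels, making one *trial* for each. If the two labels currently sit at $(u,u')$, lemma 4.1 gives words $a^j,a'^j,b^j$ with $j\le k$ such that $(a^j,b^j)$ is allowed from $u$ and:

- in the singular case, $(a'^j,b^j)$ is not allowed from $u'$;
- in the nonsingular case, the two words lead from $u$ and $u'$ to the same cell.

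The trial assigns $a^j$ to the first label, $a'^j$ to the second, and a fixed input to all others. As soon as the list shrinks, we relabel and start a new cycle.

In every full cycle there is a trial whose first label carries the true cell. By lemma 3.1 that trial produces $b^j$ with conditional probability at least $\alpha^k$, and then the list shrinks. So each reduction takes expected time at most $k^2\alpha^{-k}$, and fewer than $|\mathcal U|$ reductions are needed.

When one candidate remains, send the inputs of a shortest allowed word from it to $v$, and repeat until $v$ is reached. Each attempt takes at most $|\mathcal U|$ steps and succeeds with probability at least $\alpha^{|\mathcal U|}$. $\square$

After synchronization the receiver knows that the filter lies in $\mathcal P_v$, but it need not know the filter itself. We therefore need strategies that are nearly optimal on all of $\mathcal P_v$ at once.

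# 5 The Control Problems

Here we study how fast divergence and information can be accumulated. In both cases the tool is the decomposition (2). If a convex function is within $K$ of its maximum at one point of $\mathcal P_v$, then it is within $K/\kappa$ of its maximum on all of $\mathcal P_v$. Convexity arguments of this kind, and positivity conditions like (R2), come from the theory of partially observed Markov chains [9], [10], [12].

## 5.1 Divergence and the ACOE

In this subsection the channel is nonsingular. Let $\mathcal Q$ be the set of pairs $(\pi,\pi')\in\mathcal P^2$ whose cells form a pair in $\Omega$. For a bounded function $h$ on $\mathcal Q$ define

$$(\mathcal Th)(\pi,\pi')=\max_{a,a'}\sum_b r(b\mid\pi,a)\left[\log\frac{r(b\mid\pi,a)}{r(b\mid\pi',a')}+h\big(\Phi(\pi,a,b),\Phi(\pi',a',b)\big)\right].$$

The sum is over allowed outputs. Each logarithm lies in $[-\lambda,\lambda]$, and the one-step reward, being a divergence, lies in $[0,\lambda]$. Define

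$$V_n(\pi,\pi')=\max_{f,g}\ \mathrm{KL}\big(P^f_\pi(b^n)\,\big\|\,P^g_{\pi'}(b^n)\big).$$

By the chain rule $V_n=\mathcal T^n0$. Hence $V_n\le V_{n+j}\le V_n+j\lambda$.

**Lemma 5.1** *Let $\overline v_n$ and $\underline v_n$ be the supremum and infimum of $V_n$ on $\mathcal Q$. Then $\overline v_n-\underline v_n\le K$ for all $n$.*

**Proof:** Choose $(\pi,\pi')\in\mathcal Q$ with $V_n(\pi,\pi')\ge\overline v_n-1$, and let $(u,u')$ be its cells. The function $V_n(\nu,\pi')$ is defined and convex on all beliefs $\nu$ on $u$. Starting from $(\nu,\pi')$, each one-step reward is still at most $\lambda$, and after $L$ steps the pair lies in $\mathcal Q$. So $V_n(\nu,\pi')\le\overline v_n+L\lambda$.

For $\rho\in\mathcal P_u$, (2) and convexity give

$$\overline v_n-1\le\kappa V_n(\rho,\pi')+(1-\kappa)(\overline v_n+L\lambda).$$

For $\rho'\in\mathcal P_{u'}$ we have $P^g_{\rho'}\le P^g_{\pi'}/\kappa$. Hence $V_n\ge\overline v_n-K_1$ on $\mathcal P_u\times\mathcal P_{u'}$, where $K_1=(1+L\lambda)/\kappa+\log(1/\kappa)$.

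We may assume $\overline v_n-K_1>\underline v_n$. Take any $x\in\mathcal Q$. By lemma 4.1 a path of length $j\le k$ leads from the cells of $x$ to $(u,u')$. If its inputs are used, its outputs occur with probability at least $\alpha^k$. Rewards are nonnegative, so

$$V_n(x)+k\lambda\ \ge\ (\mathcal T^jV_n)(x)\ \ge\ \underline v_n+\alpha^k(\overline v_n-K_1-\underline v_n).$$

Taking the infimum over $x$ gives $\overline v_n-\underline v_n\le K_1+k\lambda\alpha^{-k}$. $\square$

**Theorem 5.1** *There is a unique number $D$ for which the ACOE*

$$D+h(\pi,\pi')=(\mathcal Th)(\pi,\pi'),\qquad(\pi,\pi')\in\mathcal Q, \tag{3}$$

*has a bounded solution $h$. Moreover $0\le D\le\lambda$, and $|V_n-nD|\le K$ on $\mathcal Q$ for all $n$.*

**Proof:** The operator $\mathcal T$ is monotone and commutes with the addition of constants. So $\overline v_n$ is subadditive and $\underline v_n$ is superadditive. By Fekete's lemma and lemma 5.1, the sequences $\overline v_n/n$ and $\underline v_n/n$ have a common limit $D\in[0,\lambda]$, and $\underline v_n\le nD\le\overline v_n$. This gives $|V_n-nD|\le K$.

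Let $h_0=\limsup_n(V_n-nD)$. The maximum and the sum in $\mathcal T$ are finite, so $D+h_0\le\mathcal Th_0$. Hence $\mathcal T^nh_0-nD$ increases with $n$. It is uniformly bounded, because $|\mathcal T^nh_0-V_n|\le\sup|h_0|$. Its pointwise limit solves (3).

If $(D',h')$ is another bounded solution, then $\mathcal T^nh'=nD'+h'$ stays within a constant of $V_n$. So $D'=D$. $\square$

The constant in lemma 5.1 is explicit. Thus value iteration computes $D$ to any prescribed accuracy.

**Corollary 5.1** (1) *Let $(u,u')\in\Omega$, let $\nu$ be any belief on $u$, and let $\pi'\in\mathcal P_{u'}$. For all $f,g$ and every stopping time $\theta$ with $\mathbb E^f_\nu\theta<\infty$,*

$$\mathbb E^f_\nu\log\frac{P^f_\nu(B^\theta)}{P^g_{\pi'}(B^\theta)}\le D\,\mathbb E^f_\nu\theta+K.$$

(2) *For each $\pi\in\mathcal P_v$ there are $f,g$ such that $\Lambda_t=\log\big(P^f_\pi(B^t)/P^g_\pi(B^t)\big)$ satisfies*

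$$\mathbb E^f_\rho\Lambda_\theta\ge D\,\mathbb E^f_\rho\theta-K$$

*for every $\rho\in\mathcal P_v$ and every bounded stopping time $\theta$.*

**Proof:** (1) The first $L$ steps contribute at most $L\lambda$. For $t\ge L$, take the log-likelihood ratio at time $t$, subtract $Dt$, and add $h$ of the current pair of filters. By (3) this is a supermartingale with bounded increments. Optional stopping gives the claim.

(2) Let $f,g$ follow the maximizing actions in (3), starting from $(\pi,\pi)$. Put $\Psi(\nu)=\mathbb E^f_\nu[\Lambda_\theta-D\theta]$ for beliefs $\nu$ on $v$. Under $P^f_\pi$ the process in part (1) is a martingale from time zero, so $\Psi(\pi)\ge-K$.

For any $\nu$ we have $\mathbb E^f_\nu\log\big(P^f_\pi(B^\theta)/P^f_\nu(B^\theta)\big)\le0$. So part (1) gives $\Psi(\nu)\le K$. Since $\Psi$ is linear, (2) yields $\Psi(\rho)\ge-2K/\kappa$. $\square$

## 5.2 Information

The channel may now be singular or nonsingular. Let $F$ denote a random code-function that takes finitely many values and is independent of $S_1$. Write $I_\nu$ for mutual information when $S_1\sim\nu$, and put

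$$C_n(\nu)=\max_F I_\nu(F;B^n),\qquad c_n=\max_sC_n(\delta_s).$$

By [14, lemmas 5.2–5.4], $C_n(\nu)$ is the largest directed information $I(A^n\to B^n)$ over causal input distributions. Mutual information is convex in the channel, so $I_\nu$ is convex in $\nu$ and $C_n(\nu)\le c_n$.

The capacity-achieving output law of a finite memoryless channel is within divergence equal to the capacity from every row [7, theorem 4.5.1]. Apply this to the channel from code-functions to $B^n$ for each initial state, and average the resulting output laws. By convexity of divergence we obtain a law $Q_n$ with

$$\mathrm{KL}\big(P^f_\nu(b^n)\,\|\,Q_n\big)\le c_n+\log|\mathcal S|\qquad\text{for all }f,\nu. \tag{4}$$

Let $\theta$ be a stopping time of finite mean. Round it up to a multiple of $m$, compare the outputs with a product of copies of $Q_m$, and apply (4) to each block. This gives

$$I_\nu(F;B^\theta)\le(c_m+\log|\mathcal S|)\left(\frac{\mathbb E\theta}{m}+1\right). \tag{5}$$

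Taking $\theta=n$ shows that $\limsup_n c_n/n\le(c_m+\log|\mathcal S|)/m$ for every $m$. Hence

$$C=\lim_n\frac{c_n}{n}\quad\text{exists, and}\quad c_m\ge mC-\log|\mathcal S|. \tag{6}$$

**Lemma 5.2** *For every belief $\nu$, every $F$, and every stopping time $\theta$ of finite mean, $I_\nu(F;B^\theta)\le C\,\mathbb E\theta+K$. In particular the right side of (4) is at most $nC+K$.*

**Proof:** By truncation it suffices to treat $\theta\le N$, with $K$ independent of $N$. Call $(F,\theta)$ an *experiment*, and put $J_\nu=I_\nu(F;B^\theta)-C\,\mathbb E_\nu\theta$. This is convex in $\nu$. Let $J^*$ be its supremum over all beliefs and all experiments with $\theta\le N$.

For any experiment,

$$I(F;B^\theta)\le L\log(|\mathcal A||\mathcal B|)+I\big(F;B_{L+1}^{\max(\theta,L)}\,\big|\,A^L,B^L\big). \tag{7}$$

Given $(A^L,B^L)$, what remains is an experiment of duration $(\theta-L)^+$ started from a member of $\mathcal P$. So there are a cell $v$, a belief $\pi\in\mathcal P_v$ and an experiment with $J_\pi\ge J^*-K$. By (2) and convexity, this one experiment has $J_\rho\ge J^*-K$ for every $\rho\in\mathcal P_v$.

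Starting from $\pi_1$, repeat the following $j$ times: synchronize to $v$, and then run this experiment with a fresh independent code-function $F_i$. Let $Y_i$ be the outputs of the $i$-th experiment, $\theta_i$ its duration, and $H_i$ all earlier outputs. Let $\Theta$ be the total duration. Then

$$\begin{aligned}
I(F_1,\dots,F_j;B^\Theta)&\overset{(a)}\ge\sum_{i=1}^jI(F_i;Y_i\mid F_1,\dots,F_{i-1},H_i)\\
&\overset{(b)}\ge\sum_{i=1}^j\big(C\,\mathbb E\theta_i+J^*-K\big)\\
&\overset{(c)}\ge C\,\mathbb E\Theta+j(J^*-K).
\end{aligned}$$

Step (a) is the chain rule. In (b), under the conditioning $F_i$ has its prior law and is independent of the state, whose law lies in $\mathcal P_v$. Step (c) uses lemma 4.2.

Compare this with (5) and use $\mathbb E\Theta\le j(N+K)$. Divide by $j$, let $j\to\infty$, and then let $m\to\infty$. The result is $J^*\le K$. $\square$

**Lemma 5.3** *For each $n$ there are a cell $v$ and a law for $F$ such that $I_\rho(F;B^n)\ge nC-K$ for every $\rho\in\mathcal P_v$. Also $|C_n(\pi_1)-nC|\le K$.*

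**Proof:** By (6), $c_{n+L}\ge nC-K$. Applying (7) with $\theta=n+L$ gives a cell $v$, a belief $\pi\in\mathcal P_v$ and an $F$ with $I_\pi(F;B^n)\ge nC-K$. By (2), convexity and lemma 5.2,

$$nC-K\le\kappa I_\rho(F;B^n)+(1-\kappa)(nC+K).$$

This proves the first claim.

For the second, start from $\pi_1$, synchronize to $v$, and then use $F$ for $n$ steps. The outputs after time $n$ number at most $K$ on average, so they have conditional entropy at most $K\log|\mathcal B|$. Hence $C_n(\pi_1)\ge nC-K$. The upper bound is lemma 5.2. $\square$

Thus $C$ is the limit of the maximal normalized directed information. In the nonsingular case, convexity of divergence gives $C_n(\pi_1)\le V_n(\pi_1,\pi_1)$, and hence $C\le D$.

# 6 Coding Theorem for Variable-Length Codes

This section proves the main result.

**Theorem 6.1** *Let the channel be regular with $C>0$. Let $M\ge3$ and $\epsilon\le1/\log M$.*

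(1) *If the channel is nonsingular and $\epsilon>0$, then*
$$T(M,\epsilon)=\frac{\log M}{C}+\frac{\log(1/\epsilon)}{D}+O\left(\log\log\frac M\epsilon\right),$$
*where $D$ is given by (3). Consequently $E(R)=D(1-R/C)$ for $0<R<C$.*

(2) *If the channel is singular, then $T(M,\epsilon)=\frac{\log M}{C}+O(\log\log M)$, including when $\epsilon=0$. Consequently $E(R)=\infty$ for $0<R<C$.*

The converse splits a code at the time when one message becomes likely, as in [4]. Lemma 5.2 controls the first part and corollary 5.1 controls the second. The direct part uses the rounds of [15], with a threshold rule as in [13]. Each phase is preceded by a synchronization.

Fix a large constant $\ell_0$. Put $\ell=\max\{\ell_0,\log(M/\epsilon)\}$ in case (1) and $\ell=\max\{\ell_0,\log M\}$ in case (2).

## 6.1 Converse Theorem

For any $(M,\epsilon)$ code, Fano's inequality and lemma 5.2 give

$$(1-\epsilon)\log M-\log2\le C\,\mathbb E\tau+K. \tag{8}$$

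This is the converse in the singular case.

Now let the channel be nonsingular. Along any output sequence, the filters of any two messages form a pair in $\mathcal Q$. An output that occurs therefore has conditional probability at least $\alpha$ under every message. So in one step the posterior probability of any set of messages is multiplied by at least $\alpha$.

Let $\theta$ be the first time at which some message has posterior at least $1-1/\ell$, or $\tau$ if that comes earlier. Let $w^*$ be a most likely message given $B^\theta$, and define

$$q=\Pr(W\ne w^*\mid B^\theta),\qquad e=\Pr(\hat W\ne W\mid B^\theta).$$

The one-step bound gives $q\ge\alpha/\ell$. If $\theta=\tau$ then $q\le e$, and otherwise $q\le1/\ell$. Hence $\mathbb Eq\le1/\ell+\epsilon$. Fano's inequality gives $H(W\mid B^\theta)\le3$, and so by lemma 5.2

$$C\,\mathbb E\theta\ge\log M-K. \tag{9}$$

It remains to show that

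$$D\,\mathbb E(\tau-\theta)\ge\log(1/\epsilon)-O(\log\ell). \tag{10}$$

This is trivial if $\epsilon\ge\alpha/\ell^3$, so assume the contrary. By Markov's inequality the event $\{e\le\ell\epsilon\}$ has probability at least $1-1/\ell$. Fix a value of $B^\theta$ in this event. Then $e<\alpha/\ell^2<q$, so $\theta<\tau$ and $q\le1/\ell$.

Let $P$ be the conditional law of the remaining outputs, up to $\tau$, given $W=w^*$. Let $\bar P$ be their conditional law given $W\ne w^*$. The event $G=\{\hat W=w^*\}$ satisfies

$$P(G)\ge1-\frac e{1-q}\ge1-\frac2\ell,\qquad\bar P(G)\le\frac eq\le\frac{\ell^2\epsilon}{\alpha}.$$

Therefore

$$\left(1-\frac2\ell\right)\log\frac{\alpha}{\ell^2\epsilon}-\log2\ \overset{(a)}\le\ \mathrm{KL}(P\|\bar P)\ \overset{(b)}\le\ D\,\mathbb E[\tau-\theta\mid B^\theta,W=w^*]+K.$$

Step (a) is data processing. For (b), write $\bar P$ as a mixture over the other messages, use convexity, and apply corollary 5.1(1) to each of them.

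The event $\{e\le\ell\epsilon,\ W=w^*\}$ has probability at least $(1-1/\ell)^2$. Since $\log(1/\epsilon)\le\ell$, the factors $1-O(1/\ell)$ cost only a constant. This proves (10). Inequalities (9) and (10) give the converse. $\square$

## 6.2 Direct Theorem

Put $N=\lceil\ell^3\rceil$. Take the cell $v$ and the law $\mu$ of $F$ given by lemma 5.3 for length $N$. Fix a reference belief $\pi\in\mathcal P_v$.

Transmission proceeds in rounds. A round consists of a synchronization to $v$, a data phase, a second synchronization to $v$, and a confirmation phase. At the start of either phase the true filter is some $\rho\in\mathcal P_v$. All estimates below are uniform in $\rho$ and in the message.

**Data phase:** Draw a fresh codebook of $M$ independent code-functions from $\mu$. Let $\bar Q=\mathbb E_\mu P^F_\pi$ and define

$$Q(b_t\mid b^{t-1})=\left(1-\frac1N\right)\bar Q(b_t\mid b^{t-1})+\frac1{N|\mathcal B|}.$$

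Conditional probabilities under $\bar Q$ are chosen arbitrarily after null histories. Then $\bar Q(b^t)\le4Q(b^t)$ for $t\le N$.

Give each code-function the score $i_t(f)=\log\big(P^f_\pi(B^t)/Q(B^t)\big)$, and put $\Gamma=\log M+2\log N$. The phase ends when some score reaches $\Gamma$, or at time $N$. A message of highest score is the tentative decision.

For the analysis, let the transmitted code-function $F$ run for all $N$ steps. Let $\theta$ be the first time its score reaches $\Gamma$, or $N$ if there is none. This is a stopping time given $F$, and the phase lasts at most $\theta$ steps. A score rises by at most $\log(N|\mathcal B|)$ per step, so

$$i_\theta(F)\le\Gamma+\log(N|\mathcal B|). \tag{11}$$

By (2) and lemma 5.3,

$$\mathbb E\,i_N(F)\ge I_\rho(F;B^N)-\log(1/\kappa)\ge NC-K. \tag{12}$$

Write $Y=B_{\theta+1}^N$ and use the laws $Q_n$ of (4). Then

$$i_N(F)-i_\theta(F)=\log\frac{P^F_\pi(Y\mid B^\theta)}{Q_{N-\theta}(Y)}+\log\frac{Q_{N-\theta}(Y)}{Q(Y\mid B^\theta)}.$$

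Condition the first term on $(F,B^\theta)$. Replacing $P^F_\pi$ by the true law $P^F_\rho$ can only increase its conditional mean. By (4) and lemma 5.2 that mean is at most $C(N-\theta)+K$.

By Jensen's inequality the mean of the second term is at most

$$\log\sum_{t=0}^N\mathbb E\,\frac{Q_{N-t}(B_{t+1}^N)}{Q(B_{t+1}^N\mid B^t)}\le\log\frac{4(N+1)}\kappa.$$

Here each ratio has mean one under $Q$, and the true law of $B^N$ is at most $\bar Q/\kappa\le4Q/\kappa$. Combining these bounds with (11) and (12) gives

$$C\,\mathbb E\theta\le\Gamma+2\log N+K=\log M+O(\log\ell). \tag{13}$$

The true score fails to reach $\Gamma$ with probability at most $\mathbb E\theta/N=O(\ell^{-2})$. Any other code-function $F'$ in the codebook is independent of the outputs, so $\mathbb E\exp i_t(F')\le4$. Hence some wrong score reaches $\Gamma$ with probability at most $4MN\exp(-\Gamma)=4/N$. The tentative decision is therefore wrong with probability $O(\ell^{-2})$.

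**Confirmation phase, nonsingular case:** Take $f,g,\Lambda_t$ from corollary 5.1(2). The encoder knows the tentative decision through feedback. It uses $f$ if the decision is right and $g$ if it is wrong.

Put $\Gamma'=\log(1/\epsilon)+2\log\ell$. The receiver accepts as soon as $\Lambda_t\ge\Gamma'$. It rejects if this has not happened by time $\lceil\ell^2\rceil$.

At the end of the phase $\Lambda\le\Gamma'+\lambda$. So if the decision is right, corollary 5.1(2) bounds the mean duration by $\Gamma'/D+K$. By Markov's inequality the probability of rejection is then $O(1/\ell)$.

If the decision is wrong, then

$$P^g_\rho(\text{accept})\le\kappa^{-1}P^g_\pi(\text{accept})\le\kappa^{-1}\exp(-\Gamma')=\frac{\epsilon}{\kappa\ell^2}.$$

This case has probability $O(\ell^{-2})$, so it adds $O(1)$ to the mean duration.

**Confirmation phase, singular case:** There are words $a^j,a'^j,b^j$ with $j\le k$ such that $(a^j,b^j)$ is allowed from $v$ and $(a'^j,b^j)$ is not. The encoder sends $a^j$ if the decision is right and $a'^j$ if it is wrong. This is done $\lceil\alpha^{-k}\log\ell\rceil$ times, with a synchronization to $v$ before each attempt. The receiver accepts if some attempt produces $b^j$.

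A wrong decision is never accepted. A right decision is rejected with probability at most $1/\ell$. The mean duration is $O(\log\ell)$.

**Completing the code:** After a rejection a new round begins. Given the past, this happens with probability $O(1/\ell)$. So the mean number of rounds is $1+O(1/\ell)$.

In the nonsingular case, averaging over the codebooks gives

$$\mathbb E\tau\le T_0:=\frac{\log M}C+\frac{\log(1/\epsilon)}D+O(\log\ell),\qquad\Pr(\hat W\ne W)=O(\epsilon/\ell^2).$$

Hence some fixed sequence of codebooks satisfies

$$\mathbb E\tau+\frac{\ell^2}{\epsilon}\Pr(\hat W\ne W)\le T_0+K.$$

The right side is at most $\ell^2$ when $\ell_0$ is large. This deterministic code has error probability at most $\epsilon$ and mean length at most $T_0+K$.

In the singular case no sequence of codebooks makes an error. We choose one whose mean length is at most the average, which is $\log M/C+O(\log\ell)$. $\square$

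## 6.3 The Reliability Function

The singular case is immediate. In the nonsingular case take $M=\lceil\exp(nR)\rceil$ and $\epsilon=\exp(-nD(1-R/C))$. Then $T(M,\epsilon)=n+O(\log n)$, so $E(R)\ge D(1-R/C)$.

Conversely, consider a sequence of codes with a positive exponent. By (8), $\log M=O(\mathbb E\tau)$, so eventually $\epsilon\le1/\log M$. The lower bound on $T(M,\epsilon)$ then gives $E(R)\le D(1-R/C)$. This completes the proof of theorem 6.1. $\square$

The same formula for $E(R)$ holds if $\pi_1$ is any belief, for instance a known initial state. For the direct part, send $L$ fixed inputs first. Both ends then know the filter, which fills its cell and takes one of finitely many values.

For the converse, condition on $(A^L,B^L)$. A value of probability at least $\eta$ leaves a uniform message from a set of size at least $\eta M$, with conditional error probability at most $\epsilon/\eta$. The other values have total probability at most $\eta(|\mathcal A||\mathcal B|)^L$. Apply theorem 6.1 and let $\eta\to0$.

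# 7 Cases with Simple Solutions

## 7.1 Unifilar Channels

For a connected unifilar channel every belief is a point mass, so $\mathcal Q=\Omega$ is finite.

**Corollary 7.1** *For a connected, nonsingular unifilar channel, $D$ is the value of the linear program*

$$\max_x\ \sum_{s,s',a,a'}x(s,s',a,a')\ \mathrm{KL}\big(p(\cdot\mid s,a)\,\|\,p(\cdot\mid s',a')\big).$$

*The maximum is over probability vectors $x$ on $\Omega\times\mathcal A^2$ such that, for every $(z,z')\in\Omega$,*

$$\sum_{a,a'}x(z,z',a,a')=\sum_{s,s',a,a',b}x(s,s',a,a')\,p(b\mid s,a)\,\mathbf 1\{\phi(s,a,b)=z,\ \phi(s',a',b)=z'\}.$$

**Proof:** By (3), for every pair of actions the reward plus the expected next value of $h$ is at most $D+h$. Average this against a feasible $x$. The terms in $h$ cancel, so the objective is at most $D$. A stationary law of the maximizing policy gives equality. $\square$

If $\phi$ does not depend on the input, then $\Omega$ is the diagonal. This is the observed-state setting of [6].

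If the state is the last $m$ inputs and all output probabilities are positive, then the pair of states moves deterministically. The extreme points of the program are cycles. So $D$ is the largest average divergence between two periodic input sequences with a common period of at most $|\mathcal S|^2$.

The trapdoor channel is singular. Theorem 6.1(2) extends to all singular channels the zero-error behavior found for it in [11].

## 7.2 The Gilbert–Elliott Channel

Let $B_t=A_t\oplus Z_t$. An autonomous two-state chain with positive transitions sets the crossover probability, which is $\eta<1/2$ in the good state and $1/2$ in the bad state. Let $\beta$ be the probability of remaining in the bad state. The channel is nonsingular even when $\eta=0$, and (3) is an equation in two real variables.

Under any fixed code-function $H(B^n)=H(Z^n)$. Hence $C=\log2-\bar H$, where $\bar H$ is the entropy rate of the noise. The state path that stays bad shows that $P^g_{\pi'}(b^n)\ge\kappa(\beta/2)^n$. Therefore

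$$C\le D\le C+\log(1/\beta).$$

For long bursts $\beta$ is close to one, and $E(R)$ is within $\log(1/\beta)$ of $C-R$ however clean the good state is.

If instead the state is revealed, corollary 7.1 gives $D=\gamma(1-2\eta)\log\frac{1-\eta}\eta$, where $\gamma$ is the stationary probability of the good state. This tends to infinity as $\eta\to0$.

# 8 A Channel without Mixing

Let $\mathcal A=\mathcal B=\{0,1,2\}$ and $\mathcal S=\{\mathsf G,\mathsf N\}$, with a uniform initial state.

- In state $\mathsf G$ the output equals the input. Inputs $0$ and $1$ keep the state at $\mathsf G$. Input $2$ moves it to $\mathsf N$ with probability $1/2$.
- In state $\mathsf N$ the output is uniform. Independently, the state remains $\mathsf N$ with probability $1/3$.

With one cell this channel satisfies (R1), (R3) and (R4), but not (R2). State $\mathsf G$ is reached in one step with positive probability from either state under any input. So the channel is indecomposable in Gallager's sense [7, section 4.6].

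**Theorem 8.1** *For this channel $E(R)=\log9-R$ for $0<R<\log2$. Its capacity is at most $\log3$, so (1) fails for every choice of $D$.*

**Proof:** We begin with the converse. Let $y$ range over the output words at which a code stops. The probability that the state stays at $\mathsf N$ and the output is $y$ is at least $\frac129^{-|y|}$. This event is independent of the message. Hence, for $M\ge2$,

$$\epsilon\ge\frac14\sum_y9^{-|y|}.$$

At least $(1-\sqrt\epsilon)M$ messages have conditional error probability at most $\sqrt\epsilon$. For each such $w$, let $n_w$ be the least length of a word decoded as $w$. Then $\mathbb E[\tau\mid W=w]\ge(1-\sqrt\epsilon)n_w$. So the average of these $n_w$ is at most $\mathbb E\tau/(1-\sqrt\epsilon)^2$. By Jensen's inequality,

$$\epsilon\ge\frac14(1-\sqrt\epsilon)\,M\,9^{-\mathbb E\tau/(1-\sqrt\epsilon)^2}.$$

This gives $E(R)\le\log9-R$.

For the direct part take $M=\lceil\exp(nR)\rceil$ and $m=\lceil\log_2M\rceil$. For large $n$ we have $m<n$. In each round the encoder sends:

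(1) $\lceil\sqrt n\rceil$ zeros, which the receiver ignores;

(2) the $m$ bits of the message;

(3) $n-m$ zeros if those bits arrived correctly, and $n-m$ ones otherwise.

The receiver accepts if the last $n$ outputs are the bits of a message followed by zeros. Otherwise the round is repeated.

Input $2$ is never used, so the state never returns to $\mathsf N$. A rejection requires the state to be $\mathsf N$ after step (1), which has probability at most $3^{-\sqrt n}$.

An error requires the last input $1$ to produce the output $0$. The state must then have been $\mathsf N$ throughout the round. In addition, the $n$ uniform outputs must form one of the $M$ accepted words. So the error probability per round is at most $3^{-(n-1)}M3^{-n}$.

Thus $\mathbb E\tau=n+o(n)$ and $\epsilon=O(M9^{-n})$, which gives $E(R)\ge\log9-R$. Agreement with (1) on an interval would force $D=C=\log9$, and this is impossible. $\square$

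In this example the data symbols make the noisy state exponentially unlikely while they carry the message. Communication and confirmation overlap. In a regular channel, lemma 3.1 keeps every possible state at conditional probability at least $\kappa$, so this cannot happen.

# 9 Conclusion

We have found the reliability function of variable-length feedback codes for all regular finite-state channels. Below capacity it is either infinite or Burnashev's straight line, and a finite graph decides which. The intercept of the line is the value of an ACOE on a pair of filters. For unifilar channels this is a finite linear program.

Two questions are not settled here. We have not determined the exact order of the remainder in theorem 6.1. We also have no general formula for channels that violate the mixing condition. Theorem 8.1 shows that such a formula cannot have the form (1).
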